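\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\tuples}{\mathcal{T}}
\newcommand{\mSet}{\mathbf{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Families with pairwise small intersections:\\ a short proof of the Kupavskii--Noskov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider $\ell$ families of subsets of an $n$-element set such that two sets from different families always have a bounded intersection, where the bound may depend on the pair of families. Kupavskii and Noskov determined the largest product of the sizes of such families up to a factor $1+O(n^{-1/2})$. Their proof combines correlation inequalities, hypergraph coverings and entropy.

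We give a short, self-contained counting proof. The main new step is a comparison of the extremal values for $n$ and $n-1$, which shows at once that every element has large degree in one of the extremal families. One more paragraph gives the error term $O(n^{-1})$, which was previously obtained through a structural analysis of the extremal families.
\end{abstract}

\section{Introduction}

A polytope is \textit{2-level} if, for every facet, the vertices outside that facet lie in a single hyperplane parallel to it. Bohn et al.~\cite{Bohn} conjectured that in dimension $d$ the number of vertices of such a polytope times the number of its facets never exceeds $d2^{d+1}$. Kupavskii and Weltge~\cite{KW} deduced this from a theorem on vectors: if two spanning subsets of $\mathbb{R}^n$ have all their mutual scalar products in $\{0,1\}$, then the product of their sizes is at most $(n+1)2^n$.

For $\{0,1\}$-vectors, this is a statement about two families of sets whose cross-intersections have at most one element. Kupavskii and Noskov~\cite{KN1,KN2} extended the question to any number of families and to arbitrary bounds on the intersections, and answered it asymptotically. The purpose of this note is to give an elementary proof of their formula.

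\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$. For a set $X$, the symbols $2^X$, $\binom{X}{m}$ and $\binom{X}{\le m}$ stand for the families of all its subsets, of those of size $m$, and of those of size at most $m$. Also, $\binom{a}{\le m}=\sum_{t=0}^m\binom at$. A family is \textit{down-closed} if it contains all subsets of each of its members. Parts of a partition are allowed to be empty.

\begin{definition}
Let $\mSet=(m_S)$ assign a non-negative integer to each pair $S\in\binom{[\ell]}2$. Families $\ff_1,\ldots,\ff_\ell\subset 2^{[n]}$ are {\em $\mSet$-overlapping} if $|F\cap F'|\le m_{\{j,k\}}$ whenever $j\ne k$, $F\in\ff_j$ and $F'\in\ff_k$.
\end{definition}

The letter $S$ always denotes a pair from $\binom{[\ell]}2$, and in subscripts we shorten $\{j,k\}$ to $jk$. A \textit{tuple} is an element $(F_1,\ldots,F_\ell)$ of $\ff_1\times\cdots\times\ff_\ell$.

\subsection{Problem statement and results}

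\begin{problem}[\cite{KN1}]
Determine the maximum $s^*(n,\ell,\mSet)$ of $|\ff_1|\cdots|\ff_\ell|$ over all $\mSet$-overlapping families $\ff_1,\ldots,\ff_\ell\subset 2^{[n]}$.
\end{problem}

For two families the answer is $2^n\binom{n}{\le m_{12}}$. This is due to Aprile, Cevallos and Faenza~\cite{ACF} for $m_{12}=1$, and in general to Frankl (see~\cite[Section~2.1]{KN1}), who derived it from the Harris--Kleitman inequality~\cite{Harris,Kleitman}. When all $m_S$ equal $1$, the problem is to color the edges of $K_n$ in $\ell$ colors so as to maximize the product, over the colors, of the numbers of monochromatic cliques. For this case, Bal, Cutler and Pebody~\cite{BCP} gave an elementary argument that finds the answer up to a constant factor.

We regard $\ell$ and $\mSet$ as fixed, and all implicit constants depend on them only. Put
\[
    s(n)=s^*(n,\ell,\mSet),\qquad \sigma=\sum_S m_S,\qquad
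    c=\prod_{S:\,m_S>0}\frac1{m_S!}\Big(\frac{m_S}{\sigma}\Big)^{m_S}.
\]
In this notation, the main theorem of~\cite{KN1} reads as follows.

\begin{theorem}[Kupavskii and Noskov~\cite{KN1}]
\label{thm: main}
As $n\to\infty$,
\[
    s(n)=\big(1+O(n^{-1/2})\big)\,c\,n^\sigma 2^n .
\]
\end{theorem}

In the sequel~\cite{KN2}, the same authors describe the structure of the extremal families, using the results of~\cite{KN1} and a symmetrization argument. That analysis also improves the error term.

\begin{theorem}[Kupavskii and Noskov~\cite{KN2}]
\label{thm: sharp}
Theorem~\ref{thm: main} holds with $O(n^{-1})$ in place of $O(n^{-1/2})$.
\end{theorem}

We prove both theorems from scratch, using only injections, the union bound and the AM--GM inequality. The structural results of~\cite{KN2} are neither used nor reproved.

If $\sigma=0$, then different families live on disjoint sets of elements, so $s(n)=2^n$ and $c=1$. From now on we assume that $\sigma\ge1$, and hence $\ell\ge2$.

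Section~\ref{sec: tools} contains two auxiliary inequalities. Section~\ref{sec: sketch} outlines the argument and explains which parts of it come from~\cite{KN1}. The lower bound is proved in Section~\ref{sec: lower}, and the upper bounds in Section~\ref{sec: upper}.

\section{Tools}
\label{sec: tools}

\subsection{A correlation inequality}

For $\ell=2$, the next lemma is the Harris--Kleitman inequality. The general case can be extracted from Kiselev's iteration of Daykin's inequality~\cite{Daykin}, presented in~\cite[Section~6.2]{KN1}. We prove it directly by a parity argument.

\begin{lemma}
\label{lem: parity}
If $\ff_1,\ldots,\ff_\ell\subset 2^{[n]}$ are down-closed, then
\[
    \prod_{k=1}^\ell|\ff_k|\le 2^n\prod_{j<k}|\ff_j\cap\ff_k|.
\]
\end{lemma}

\begin{proof}
For $0\le x\le n$, let $\tuples_x$ be the set of tuples $(F_1,\ldots,F_\ell)$ in which each of the elements $1,\ldots,x$ belongs to $F_k$ for an even number of indices $k$.

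Take a tuple in $\tuples_{x-1}\setminus\tuples_x$. One of its sets contains $x$, so there is a least $k$ with $F_k\cup\{x\}\in\ff_k$. Replace $F_k$ by the symmetric difference $F_k\triangle\{x\}$. Since $\ff_k$ is down-closed, the result is a tuple in $\tuples_x$. None of the sets $F_j\cup\{x\}$ has changed, so we can recover $k$ and undo the replacement. Thus $|\tuples_{x-1}|\le2|\tuples_x|$, and $\prod_k|\ff_k|=|\tuples_0|\le 2^n|\tuples_n|$.

Now take a tuple in $\tuples_n$. For each $x$, split $\{k: x\in F_k\}$ into pairs, and let $B_S$ be the set of those $x$ for which $S$ is one of the pairs. Then $B_{jk}\subset F_j\cap F_k$, so $B_{jk}\in\ff_j\cap\ff_k$. The sets $B_S$ determine the tuple, because $F_k=\bigcup_{S\ni k}B_S$. Hence $|\tuples_n|\le\prod_{j<k}|\ff_j\cap\ff_k|$.
\end{proof}

\subsection{Products of binomial sums}

\begin{claim}
\label{claim: amgm}
If non-negative integers $a_S$ sum to $n$, then $\prod_S\binom{a_S}{\le m_S}\le c\,(n+\sigma)^\sigma$.
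\end{claim}

\begin{proof}
We omit the pairs with $m_S=0$, whose factors equal $1$. Since $\binom{a}{\le m}\le\binom{a+m}{m}\le (a+m)^m/m!$, the product is at most
\[
    \prod_S\frac{m_S^{m_S}}{m_S!}\Big(\frac{a_S+m_S}{m_S}\Big)^{m_S}
    \le\Big(\frac{n+\sigma}{\sigma}\Big)^{\sigma}\prod_S\frac{m_S^{m_S}}{m_S!}
    =c\,(n+\sigma)^\sigma .
\]
Here we applied the AM--GM inequality to $\sigma$ numbers with sum at most $n+\sigma$, namely $m_S$ copies of $(a_S+m_S)/m_S$ for each $S$.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{thm: main}}
\label{sec: sketch}

In the example that gives the lower bound, each element is used by at most two families. For down-closed families with this property, Lemma~\ref{lem: parity} and Claim~\ref{claim: amgm} give a matching upper bound. It therefore suffices to show that extremal families lose few sets when each element is kept only in the two families where its normalized degree is largest. The three largest degrees of an element have product $O(n^{-3})$. If the first is bounded away from zero, then the third is $O(n^{-3/2})$, and we lose a proportion $O(n^{-1/2})$ in total.

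This pruning strategy, the example and the estimate for the product of degrees are due to Kupavskii and Noskov~\cite{KN1}. The most involved part of their proof is the lower bound on the largest degree. They first show that sets of maximum size, one from each family, cover all but $O(\log n)$ elements. This uses coverings and matchings in auxiliary hypergraphs, and the Rinott--Saks inequality~\cite{RS} for a biased measure. An entropy argument then bounds the largest degree outside an exceptional set, which has to be pruned separately.

We replace all of this by the inequality $s(n)\ge2s(n-1)$. It implies that \textit{every} element is covered by at least half of the tuples of an extremal example (Proposition~\ref{prop: large}). The second simplification is that Lemma~\ref{lem: parity} serves twice, replacing both Daykin's inequality and the remaining application of the Rinott--Saks inequality.

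\section{Proof of the lower bound}
\label{sec: lower}

We use the ``octopus'' construction from~\cite[Section~5]{KN1}.

\begin{proposition}
\label{prop: lower}
We have $s(n)\ge\big(1-O(n^{-1})\big)\,c\,n^\sigma2^n$.
\end{proposition}

\begin{proof}
Partition $[n]$ into sets $A_S$ with $|A_S|\ge\lfloor m_Sn/\sigma\rfloor$. Put $U_k=\bigcup_{S\ni k}A_S$ and
\[
    \ff_k=\{F\subset U_k: |F\cap A_{jk}|\le m_{jk}\text{ for all }j<k\}.
\]
These families are $\mSet$-overlapping because $U_j\cap U_k=A_{jk}$. For $j<k$, the part $A_{jk}$ contributes a factor $2^{|A_{jk}|}$ to $|\ff_j|$ and a factor $\binom{|A_{jk}|}{\le m_{jk}}$ to $|\ff_k|$. Hence
\[
    \prod_{k=1}^\ell|\ff_k|
    \ge 2^n\prod_S\binom{\lfloor m_Sn/\sigma\rfloor}{m_S}
    =\big(1-O(n^{-1})\big)\,c\,n^\sigma2^n.\qedhere
\]
\end{proof}

\section{Proof of the upper bound}
\label{sec: upper}

Let $n\ge2$, and let $\ff_1,\ldots,\ff_\ell\subset2^{[n]}$ be \textit{extremal}, that is, $\mSet$-overlapping with exactly $s(n)$ tuples. They are down-closed, since adding subsets of existing members preserves the overlapping property.

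\subsection{Weak upper bound}

A set in $\ff_j\cap\ff_k$ has at most $m_{jk}$ elements, so $|\ff_j\cap\ff_k|\le(n+1)^{m_{jk}}$. By Lemma~\ref{lem: parity},
\begin{equation}
\label{eq: weak}
    s^*(n,\ell,\mSet)\le(n+1)^\sigma2^n.
\end{equation}
This argument is valid for every non-negative vector $\mSet$, including the zero vector.

\subsection{Degrees}

The \textit{normalized degree} $d_k(x)$ is the proportion of members of $\ff_k$ that contain $x$. Let $\alpha(x)\ge\beta(x)\ge\gamma(x)$ be the three largest terms of the sequence $d_1(x),\ldots,d_\ell(x)$, with ties broken arbitrarily. If $\ell=2$, put $\gamma(x)=0$.

\begin{proposition}
\label{prop: large}
For every $x\in[n]$,
\[
    \sum_{k=1}^\ell d_k(x)\ge1-\frac{s(n-1)}{s(n)}\ge\frac12 .
\]
In particular, $\alpha(x)\ge1/(2\ell)$.
\end{proposition}

\begin{proof}
The subfamilies $\{F\in\ff_k:x\notin F\}$ are $\mSet$-overlapping on $n-1$ elements, so at most $s(n-1)$ tuples avoid $x$. At most $s(n)\sum_kd_k(x)$ tuples cover $x$. This gives the first inequality.

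For the second, take extremal families on $[n-1]$ and, for each member $F$ of the first family, add $F\cup\{n\}$ to that family. This doubles the product and creates no new cross-intersections, so $s(n)\ge2s(n-1)$.
\end{proof}

The next proposition and its proof are a special case of the degree estimate in~\cite[Section~6.3]{KN1}.

\begin{proposition}
\label{prop: triple}
For every $x\in[n]$ we have $\alpha(x)\beta(x)\gamma(x)=O(n^{-3})$.
\end{proposition}

\begin{proof}
We may assume that $\gamma(x)>0$. Let $K$ consist of the indices of the three largest degrees. Each of these three families has a member containing $x$, so $m_S\ge1$ for all three pairs $S\subset K$. For $k\in K$, replace $\ff_k$ by $\{F\setminus\{x\}:x\in F\in\ff_k\}$, and keep the other families. The new families are $\mSet'$-overlapping, where $\mSet'$ is obtained from $\mSet$ by subtracting $1$ from those three entries. By~\eqref{eq: weak} applied to $\mSet'$,
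\[
    \alpha(x)\beta(x)\gamma(x)\,s(n)\le(n+1)^{\sigma-3}2^n .
\]
Finally, $s(n)=\Omega(n^\sigma2^n)$ by Proposition~\ref{prop: lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

\begin{lemma}
\label{lem: prune}
Put $\delta=\sum_{x\in[n]}\gamma(x)$. Then $(1-\ell\delta)\,s(n)\le c\,(n+\sigma)^\sigma2^n$.
\end{lemma}

\begin{proof}
Partition $[n]$ into sets $A_S$ by placing $x$ in $A_S$ when $S$ consists of the indices of its two largest degrees. Put $U_k=\bigcup_{S\ni k}A_S$ and $\ff_k'=\ff_k\cap2^{U_k}$. If $x\notin U_k$, then $d_k(x)\le\gamma(x)$. Hence $|\ff_k\setminus\ff_k'|\le\delta|\ff_k|$, and at least $(1-\ell\delta)s(n)$ tuples lie in $\ff_1'\times\cdots\times\ff_\ell'$.

The families $\ff_k'$ are down-closed, and $\ff_j'\cap\ff_k'\subset\binom{A_{jk}}{\le m_{jk}}$ because $U_j\cap U_k=A_{jk}$. By Lemma~\ref{lem: parity} and Claim~\ref{claim: amgm},
\[
    (1-\ell\delta)\,s(n)\le\prod_{k=1}^\ell|\ff_k'|
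    \le2^n\prod_S\binom{|A_S|}{\le m_S}\le c\,(n+\sigma)^\sigma2^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Propositions~\ref{prop: large} and~\ref{prop: triple} give $\gamma(x)^2\le\beta(x)\gamma(x)=O(n^{-3})$ for every $x$. Thus $\delta=O(n^{-1/2})$, and Lemma~\ref{lem: prune} gives the upper bound. The lower bound is Proposition~\ref{prop: lower}.
\end{proof}

\subsection{The sharper error term}

If $s(n)/s(n-1)$ is slightly larger than $2$, then Proposition~\ref{prop: large} also bounds the second largest degree from below. To exploit this, we pass to a suitable size of the ground set.

\begin{proof}[Proof of Theorem~\ref{thm: sharp}]
By Theorem~\ref{thm: main}, the sequence $u(n)=s(n)/(c\,n^\sigma2^n)$, $n\ge1$, lies between two positive constants. Given a large $n$, choose $N\in[n]$ that maximizes $\sqrt N\,u(N)$. Then $u(n)\le\sqrt{N/n}\;u(N)$, which implies both $u(n)\le u(N)$ and $N=\Omega(n)$. In particular, $N\ge2$. By the choice of $N$, and since $\sigma\ge1$,
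\[
    \frac{s(N-1)}{s(N)}
    =\frac12\Big(1-\frac1N\Big)^{\sigma}\frac{u(N-1)}{u(N)}
    \le\frac12\Big(1-\frac1N\Big)^{\sigma-1/2}
    \le\frac12-\frac1{4N}.
\]
Consider extremal families on $[N]$ and any $x\in[N]$. The families are down-closed, so the injection $F\mapsto F\setminus\{x\}$ on the members containing $x$ shows that $\alpha(x)\le1/2$. By Proposition~\ref{prop: large},
\[
    \frac12+\frac1{4N}\le\sum_{k=1}^\ell d_k(x)\le\frac12+(\ell-1)\beta(x).
\]
Hence $\beta(x)\ge1/(4\ell N)$. Since also $\alpha(x)\ge1/(2\ell)$, Proposition~\ref{prop: triple} gives $\gamma(x)=O(N^{-2})$. Thus $\delta=O(N^{-1})$ in Lemma~\ref{lem: prune}, and
\[
    u(n)\le u(N)\le1+O(N^{-1})=1+O(n^{-1}).
\]
The matching lower bound is again Proposition~\ref{prop: lower}.
\end{proof}

This error term cannot be improved in general, since $s(n)=(n+1)2^n$ for $\ell=2$ and $m_{12}=1$.

\end{document}
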